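\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\pf{\noindent{\it Proof.} }
\def\epf{\hfill$\square$\medskip}
\def\HS{{\rm HS}}
\def\ad{{\rm ad}}

\begin{document}

\title{Exact N00N states in a Josephson tunneling junction in nearly minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons with a fixed interaction $U$ in a double well whose tunneling rate and tilt
are changed by a finite sequence of quenches. We prove that for every large $N$ the Fock state
$|0,N\rangle$ can be converted into a N00N state with fidelity exactly one in a time
$(\ln N)^{C}/(NU)$, where $C$ is a constant. This is optimal up to the power of the logarithm.
Earlier protocols on this time scale are approximate, while the standard exact protocol needs the
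time $\pi/(2U)$. The same bound holds for the twin Fock state.
\end{abstract}

\maketitle

\section{Introduction}

An interferometer that is fed with the N00N state
$(|N,0\rangle+e^{i\vartheta}|0,N\rangle)/\sqrt2$ reaches the Heisenberg limit \cite{bollinger}.
Since the loss of one particle destroys this state, it should be created quickly.
Ziegler \cite{ziegler} studied its formation in a bosonic Josephson junction after a single quench
from $|0,N\rangle$. His measure of success is $P_e=2\max_t|c_0c_N|$, where $c_0$ and $c_N$ are the
amplitudes of the two extreme Fock states. It decays exponentially with $N$ for free bosons.
For an optimally tuned interaction $U$ and times of order $1/(NU)$, his data are fitted by
$P_e\approx1.7N^{-1/2}$.

Additional control gives better results, which fall into two groups. The first group is exact but
slow. Combined with fast rotations of the collective spin, the interaction produces a perfect N00N
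state, or Greenberger--Horne--Zeilinger (GHZ) state, at the time $\pi/(2U)$ \cite{yurke,agarwal,ms}.
We know of no exact protocol for the junction whose duration tends to zero with $N$.

The second group is fast but approximate. Unstable motion produces cat-like states in a time of order
$\ln N/(NU)$ \cite{micheli,lapert,zhang}, and no protocol for a GHZ state can beat this order
\cite{cly}. For qubits with all-to-all couplings of strength $U$, Yin \cite{yin1} found numerically a
high fidelity at the time $O(\ln^2N/NU)$. He later proved polynomially small errors at the time
$N^{-1+\epsilon}/U$, using couplings of more than two qubits, and gave an exact two-qubit gate that
takes the time $O(N^{-1/2}/U)$ \cite{yin2}. Shou, Mooney, Upadhyaya and Gorshkov \cite{shou} reached
the optimal time $O(\ln N/NU)$ with pair couplings and an infidelity $O((\ln\ln N)^3/\ln^4N)$.
These three works treat the more general task of GHZ encoding. They address groups of qubits
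separately, which cannot be done with identical bosons in two modes.

Here we show that the error can be removed altogether, within the junction, at the price of a power
of $\ln N$. The procedure has three parts. First, the junction can reproduce the evolution under any
analytic collective Hamiltonian {\it exactly}, with a polylogarithmic overhead in time. Second, we
use this freedom to install an auxiliary Hamiltonian with level spacing of order $1/\ln N$, for which
$|0,N\rangle$ and $|N,0\rangle$ are saddle points. Third, we steer both the initial state and the
N00N state exactly into one of its eigenstates, and reverse the second evolution.

Several methods are borrowed. Newton's iteration with a shrinking radius of analyticity comes from
Kolmogorov--Arnold--Moser theory. The use of a moment problem for local exact control
\cite{beauchard}, and its combination with approximate control \cite{chambrion,nersesyan}, come from
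the theory of bilinear Schr\"odinger equations. The auxiliary Hamiltonian is a deformation of
two-axis countertwisting \cite{ku}, and its logarithmic level spacing is a known feature of saddle
points \cite{cdvp}. What is new is a construction whose total duration is polylogarithmic in $N$, in
units of $1/(NU)$, and does not grow with the accuracy.

In Sect.~\ref{sect:model} we define the model and state the result. The proof occupies
Sect.~\ref{sect:evolution}. It treats the exact simulation in Sects.~\ref{sect:waves} and
\ref{sect:sim}, the auxiliary Hamiltonian in Sects.~\ref{sect:spec} and \ref{sect:trans}, and the
steering of states in Sects.~\ref{sect:steer} and \ref{sect:noon}.

\section{Model}
\label{sect:model}

We use the two-mode Bose-Hubbard Hamiltonian with tunneling rate $J$ and tilt $\Delta$,
\beq
H=-\frac J2(a_l^\dagger a_r+a_r^\dagger a_l)+\frac\Delta2(n_l-n_r)+\frac U2(n_l^2+n_r^2)
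=-JS_x+\Delta S_z+US_z^2+\frac{UN^2}4 .
\label{ham}
\eeq
Here $S_+=a_l^\dagger a_r$ and $S_z=(n_l-n_r)/2$ form a spin $N/2$. We abbreviate
$|n\rangle=|n,N-n\rangle$. The interaction $U>0$ is fixed. A {\it protocol} is a finite sequence of
time intervals with constant $J\ge0$ and $\Delta\in\mathbb R$. As in Refs.~\cite{yin1,yin2,shou}, no
bound is imposed on these one-body terms.

\begin{theorem}\label{main}
There are constants $C_0$ and $N_0$ such that the following holds for all $N\ge N_0$. Let $\psi$ be
a normalized superposition either of the states $|n\rangle$ with $\min(n,N-n)\le\ln N$, or of those
with $|n-N/2|\le\ln N$. Then a protocol of duration
\[
t_e\le\frac{(\ln N)^{C_0}}{NU}
\]
maps $|0,N\rangle$ exactly to $\psi$, up to a global phase.
\end{theorem}

In particular, $P_e=1$ is attained. On the other hand, $N$ qubits with pair couplings bounded by $U$
need a time $\Omega(\ln N/NU)$ to evolve from a product state to a GHZ state
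(Ref.~\cite{cly}, Proposition 9.3). The Hamiltonian (\ref{ham}) is the restriction of such a model to
symmetric states, with one-body terms that disappear in the interaction picture. Hence only the
power of the logarithm can be improved for the N00N state.

From now on $\Lambda=\ln N$, and $N$ is large. The letters $c,C$ denote positive absolute constants
that may change from line to line. We write ${\cal U}[H]$ for the propagator of a piecewise
continuous Hermitian $H(t)$ over its time interval, and ${\rm Re}\,A=(A+A^\dagger)/2$.

A {\it rotation} is an operator $e^{i{\bf v}\cdot{\bf S}}$, and a {\it twist} is an operator
$e^{-itS_z^2/N}$ with $t\in\mathbb R$. The {\it cost} $\tau(V)$ of a unitary $V$ is the infimum of all
$s$ such that $V$ is, up to a phase, a limit of finite products of rotations and twists with
$\sum|t|\le s$. The cost is subadditive and lower semicontinuous, and $\tau(V^{-1})=\tau(V)$.
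Although it is defined by limits, it controls exact protocols.

\begin{lemma}\label{phys}
If $t>2\tau(V)/(NU)$, then $V$ is, up to a phase, the propagator of a protocol of duration at most $t$.
\end{lemma}

\pf Let ${\cal R}_t$ be the set of these propagators modulo phases. Rotations are limits of short
strong pulses. A negative twist is a limit of rotated positive twists of twice the total length, by
Trotter's formula and $-S_z^2=S_x^2+S_y^2-{\rm const}$. Thus $V\in\overline{{\cal R}_t}$ whenever
$t>2\tau(V)/(NU)$.

The operators (\ref{ham}) generate $su(N+1)$ modulo constants \cite{gutman}. Krener's theorem
\cite{krener} says that under this rank condition ${\cal R}_\epsilon$ has an interior point $V_0$ for
every $\epsilon>0$. Since $\tau(V_0)\le NU\epsilon$, the operator $V_0^{-1}V$ lies in the closure of
${\cal R}_{t'}$ with $t'=2\tau(V)/(NU)+3\epsilon$. Choose $V_1\in{\cal R}_{t'}$ so close to it that
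$VV_1^{-1}\in{\cal R}_\epsilon$. Then $V\in{\cal R}_{t'+\epsilon}$. \epf

\section{Evolution}
\label{sect:evolution}

\subsection{Plane waves}
\label{sect:waves}

Put ${\bf X}=2{\bf S}/N$ and $Z=X_z$, and call $W_{\bf k}=e^{i{\bf k}\cdot{\bf X}}$ a plane wave.
Twists generate plane waves. Indeed, if $B$ has weight $m$, that is $[S_z,B]=mB$, then
\beq
e^{itS_z^2/N}Be^{-itS_z^2/N}=e^{itm^2/N}Be^{imtZ}.
\label{twist}
\eeq

Under conjugation by rotations the operators split into irreducible spaces of rank
$\ell=0,\dots,N$, with projections $\Pi_\ell$. The polynomials in ${\bf S}$ of degree at most $d$ are
the operators with ranks $\ell\le d$. Let $\|A\|_\HS^2={\rm tr}(A^\dagger A)/(N+1)$. If $A$ has rank
$\ell$ and $\Pi_\ell Y\ne0$, Schur orthogonality gives
\beq
A=\int w(R)\,RYR^\dagger\,dR,\qquad
\int|w|\,dR\le\sqrt{2\ell+1}\,\frac{\|A\|_\HS}{\|\Pi_\ell Y\|_\HS},
\label{schur}
\eeq
with $w(R)=(2\ell+1)\langle R(\Pi_\ell Y)R^\dagger,A\rangle_\HS/\|\Pi_\ell Y\|_\HS^2$.
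By Carath\'eodory's theorem, such a superposition can be reduced to $O(N^2)$ terms without increasing
the total modulus of its coefficients.

\begin{lemma}\label{radial}
Let $f_\ell(k)=\|\Pi_\ell e^{ikZ}\|_\HS$ with $1\le\ell\le N$ and $k\ge0$. Then
(a) $f_\ell(k)\le\min(1,k^\ell/\ell!)$;
(b) $f_\ell(k)\ge(k/N^2)^\ell$ for $k\le1$;
(c) $f_\ell(k)\ge c/\sqrt\ell$ for some $k\le C\ell$.
\end{lemma}

\pf (a) The projection annihilates the Taylor polynomial of degree $\ell-1$.

(b) We have $\Pi_\ell g(Z)=\gamma\,p_\ell(Z)$, where $p_\ell$ is the monic orthogonal polynomial for
the uniform measure on the spectrum of $Z$. Subtract from $g$ its interpolation polynomial at the
zeros of $p_\ell$. This shows that $\gamma$ is an average of divided differences of order $\ell$, and
hence an average of $g^{(\ell)}/\ell!$ over $[-1,1]$. For $g=e^{ikz}$ we get
$|\gamma|\ge k^\ell/(2\,\ell!)$. The $\ell$th difference of $p_\ell$ with step $2/N$ equals
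$\ell!(2/N)^\ell$, so $\|p_\ell(Z)\|_\HS\ge\ell!N^{-\ell}/\sqrt{N+1}$.

(c) The matrix elements of a rotation are spherical harmonics of degree $N$ on $SU(2)=S^3$.
Separation of variables gives $f_\ell(Nx)\sin x=|u(x)|$, where $u$ is real, $u(0)=0$ and
\[
u''+qu=0,\qquad q=(N+1)^2-\ell(\ell+1)/\sin^2x .
\]
The function $|u|$ is symmetric about $\pi/2$. Schur orthogonality gives
$\frac2\pi\int_0^\pi u^2dx=(2\ell+1)/(N+1)^2$, so $\max|u|\ge\sqrt\ell/(N+1)$. On $(0,\pi/2]$ the
coefficient $q$ increases. Where $q\le0$ the function $|u|$ increases, and where $q>0$ the function
$u^2+u'^2/q$ decreases. Thus the maximum of $|u|$ is at the first critical point. This point has
$x\le C\ell/N$, by Sturm comparison if $\ell\le cN$ and trivially otherwise. \epf

For $0<\rho\le1$ we measure analyticity by the norm
\[
\|A\|_\rho=\inf\Big\{\sum_j|c_j|e^{\rho|{\bf k}_j|}:\ A=\sum_jc_jW_{{\bf k}_j}\Big\}.
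\]
It dominates the operator norm $\|A\|$ and is invariant under rotations and under taking adjoints.
It is submultiplicative because rotation angles are subadditive. Equation (\ref{schur}) and
Lemma~\ref{radial}(c) give
\beq
\|A\|_\rho\le C\sum_\ell(\ell+1)e^{C\rho\ell}\|\Pi_\ell A\|_\HS .
\label{ranks}
\eeq
In particular $\|X_a\|_1\le C$. Applying Duhamel's formula twice, with
$[X_a,X_b]=2i\epsilon_{abc}X_c/N$, we find
\[
\|[W_{\bf k},W_{{\bf k}'}]\|_\rho\le CN^{-1}|{\bf k}||{\bf k}'|e^{\rho(|{\bf k}|+|{\bf k}'|)}.
\]
Now use $k\le e^{sk}/s$, start at the radius $\rho-\sigma/2$, and lower it by $\sigma/2n$ for each of
$n$ commutators. For $0<\sigma<\rho\le\rho'\le1$ this yields
\beq
\frac1{n!}\|\ad_F^nB\|_{\rho-\sigma}\le
\left(\frac{C\|F\|_{\rho'}}{N\sigma(\rho'-\rho+\sigma)}\right)^n\|B\|_\rho .
\label{lie}
\eeq

\subsection{Exact simulation}
\label{sect:sim}

Very small polynomials cost almost nothing. The next lemma is a form of the ball-box estimate of
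sub-Riemannian geometry \cite{nsw} in which the dependence on $N$ is controlled.

\begin{lemma}\label{small}
Let $B$ be Hermitian of degree at most $d$, where $d\ge1$. If $\|B\|\le e^{-rd}$ with $r\ge\Lambda^3$,
then $\tau(e^{iB})\le e^{-r/5}$.
\end{lemma}

\pf For $k\le1$ let ${\cal N}_k(A)$ be the infimum of $\sum_{\ell\ge0}k^{-\ell}\|A_\ell\|$ over all
decompositions $A=\sum A_\ell$ with $\deg A_\ell\le\ell$. This norm is submultiplicative and rotation
invariant, and $\|\Pi_\ell A\|_\HS\le k^\ell{\cal N}_k(A)$. The operator
\[
Y=[S_+,e^{ikZ}]=(1-e^{2ik/N})S_+e^{ikZ}
\]
has ${\cal N}_k(Y)\le C$, and $\|\Pi_\ell Y\|_\HS\ge(k/N^2)^\ell$ for $\ell\ge1$.

Suppose that $A$ is Hermitian and ${\cal N}_{k/N^3}(A)\le\delta\le c$. By (\ref{schur}) its traceless
part is a sum of $O(N^2)$ terms ${\rm Re}(c_jR_jYR_j^\dagger)$ with $\sum|c_j|\le\delta$. By
(\ref{twist}) each term generates a rotation conjugated by a twist, at a cost of at most $2k$. Let
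$V$ be the product of these unitaries. The exponential and logarithmic series give $e^{iA}=Ve^{iA'}$
up to a phase, with $A'$ Hermitian, ${\cal N}_k(A')\le C\delta^2$ and $\tau(V)\le CN^2k$.

Start from ${\cal N}_{k_0}(B)\le e^{-r/2}$ with $k_0=e^{-r/2}$, and take $\lfloor2\Lambda\rfloor$ such
steps. The parameter $k$ stays below $e^{6\Lambda^2-r/2}$, so the total cost is at most $e^{-r/4}$.
The remaining generator has norm at most $e^{-2rN}$. It satisfies the hypothesis with $(d,r)$
replaced by $(N,2r)$. Repeating this indefinitely, we get
$\tau(e^{iB})\le\sum_{j\ge0}e^{-2^jr/4}\le e^{-r/5}$. \epf

The next lemma is the key step. It replaces a plane wave in an arbitrary direction by terms of high
weight along a few fixed axes. By (\ref{twist}), high weights need only short twists. Moreover, the
wave number does not increase, so no analyticity is lost.

\begin{lemma}\label{axes}
There is a constant $C_1\ge2$ with the following property. Let $K\ge1$, let $d\ge0$ and
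$L\ge\max(C_1K,12d+2)$ be integers, and put $M=\lceil(2L+1)/(d+1)\rceil$. There are $M^2$ rotations
$R_a$ such that every plane wave with $k=|{\bf k}|\le K$ has a decomposition
\[
W_{\bf k}=P+\sum_a\sum_{m=2d+1}^{6d+1}R_aB_{am}e^{ikZ}R_a^\dagger+{\cal E}.
\]
Here $\deg P\le4d$, and $B_{am}$ has weight $m$ and degree at most $6d+1$. Moreover,
\[
\|P\|_1+\sum_{a,m}\|B_{am}\|_1\le\Omega,\qquad \|{\cal E}\|_1\le\Omega e^{-L},\qquad
\Omega=(L^{d+1}N^d)^C .
\]
\end{lemma}

\pf Take $P=\sum_{\ell\le4d}\Pi_\ell W_{\bf k}$, which is bounded by (\ref{ranks}). Write
${\cal L}_\mu=\ad_{S_\mu}$ and
\[
Y={\cal L}_+^{4d+1}e^{ikZ}=\big[(1-e^{2ik/N})S_+\big]^{4d+1}e^{ikZ}.
\]
For $\ell>4d$ we have $\|\Pi_\ell Y\|_\HS\ge f_\ell(k)=\|\Pi_\ell W_{\bf k}\|_\HS$. By (\ref{schur}),
the part of $W_{\bf k}$ with $4d<\ell\le L$ is therefore a superposition of the operators
$e^{i\alpha{\cal L}_z}e^{i\beta{\cal L}_y}Y$, with coefficients of total modulus at most $CL^2$. The
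third Euler angle contributes only a phase.

Each residue class modulo $M$ contains at most $d+1$ integers $j$ with $|j|\le L$. Lagrange
interpolation in each class, followed by a discrete Fourier transform over the classes, gives
\[
e^{i\alpha j}=\sum_{a=0}^{M-1}e^{2\pi iaj/M}p_{a,\alpha}(j)\qquad(j\in\mathbb Z,\ |j|\le L).
\]
Each polynomial $p_{a,\alpha}$ has degree at most $d$, and its coefficients have total modulus at
most $(d+1)(L+1)^d$. On the ranks $\ell\le L$ it follows that
\[
e^{i\alpha{\cal L}_z}e^{i\beta{\cal L}_y}
=\sum_{a,b}e^{2\pi ia{\cal L}_z/M}e^{2\pi ib{\cal L}_y/M}\,
p_{a,\alpha}({\bf n}_b\cdot{\cal L})\,p_{b,\beta}({\cal L}_y),
\]
with unit vectors ${\bf n}_b$. The exponentials on the right define the $M^2$ rotations.

Apply the right-hand side to $Y$ and form the above superposition. Each of ${\cal L}_\pm,{\cal L}_z$
maps $Be^{ikZ}$ to $B'e^{ikZ}$. It raises the degree by at most one, changes the weight by at most
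one, and gives $\|B'\|_1\le CN\|B\|_1$. At most $2d$ of them act, and initially
$\|B\|_1\le(CK)^{4d+1}$. This proves the statements on $B_{am}$.

The remainder ${\cal E}$ has only ranks $\ell>L$. Taylor expansion of $W_{\bf k}$ and $e^{ikZ}$ gives
$\|\Pi_\ell{\cal E}\|_\HS\le2\Omega K^q/q!$ with $q=\lceil\ell/2\rceil$. For large $C_1$,
(\ref{ranks}) now bounds $\|{\cal E}\|_1$ as claimed. \epf

\begin{theorem}\label{sim}
If $1/N\le\rho\le1$ and $\int\|H(t)\|_\rho\,dt\le Nh$, then
$\tau({\cal U}[H])\le(1+h)(\Lambda/\rho)^C$.
\end{theorem}

\pf Fix $\sigma=\rho/(20\Lambda)$ and write $|H|_r=N^{-1}\int\|H\|_rdt$. After cutting the time
interval into pieces, we may assume $|H|_\rho\le\sigma^{C_2}$ with a large constant $C_2$. We prove
the following step. If $\rho/2\le r\le\rho$ and $|H|_r\le\delta=e^{-\kappa}\le\sigma^{C_2}$ with
$\kappa\le N^2$, then
\beq
{\cal U}[H]=V{\cal U}[H'],\qquad\tau(V)\le C(\Lambda^4/\sigma)^3,\qquad
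|H'|_{r-2\sigma}\le\delta^{3/2}.
\label{step}
\eeq
After at most $5\Lambda$ steps we have $\kappa>N^2$. Lemma~\ref{small} with $d=N$ then disposes of the
remaining propagator, and the theorem follows.

To prove (\ref{step}), apply Lemma~\ref{axes} with
\[
K=\kappa/\sigma,\qquad L=\lceil C_1K\rceil,\qquad d=\lfloor\kappa/\Lambda^4\rfloor .
\]
Since $L\le N^4$, we have $\Omega\le L^Ce^{C\kappa/\Lambda^3}\le\delta^{-1/8}$ for large $C_2$. Write
$\int H\,dt=\sum c_jW_{{\bf k}_j}$ with $O(N^2)$ terms and $\sum|c_j|e^{rk_j}\le2N\delta$. The terms
with $k_j>K$ have total norm at most $2N\delta^2$ at the radius $r-\sigma$. Decompose the other terms
and take Hermitian parts. This gives
\[
\int H\,dt=\sum_\nu A_\nu+{\cal E}',\qquad\sum_\nu\|A_\nu\|_r\le2N\Omega\delta,\qquad
\|{\cal E}'\|_{r-\sigma}\le4N\delta^2 .
\]
There are at most $N^C$ terms $A_\nu$. By (\ref{twist}) each has the form
\[
A_\nu=R_ae^{itS_z^2/N}B_\nu e^{-itS_z^2/N}R_a^\dagger,\qquad0\le t\le K/(2d+1),
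\]
with $B_\nu$ Hermitian of degree at most $6d+1$. For the terms that come from $P$ we take $t=0$.

Let $V=\prod e^{-iA_\nu}$, ordered by axis and then by $t$. Consecutive twists telescope, so their
total cost is at most $2M^2K/(2d+1)\le C(\Lambda^4/\sigma)^3$. If $d=0$, the factors $e^{-iB_\nu}$
are rotations or phases. If $d\ge1$, then $\|B_\nu\|\le e^{-\kappa/2}\le e^{-7d\Lambda^3}$, and by
Lemma~\ref{small} these factors together cost less than one.

Finally, $V^{-1}{\cal U}[H]={\cal U}[G]$, where $G$ is the concatenation of $H$ and the $-A_\nu$,
reparametrized on $[0,1]$. It satisfies $\int G\,dt={\cal E}'$ and $|G|_r\le3\Omega\delta$. The
operator $F(t)=\int_0^t(G-{\cal E}')ds$ vanishes at both ends. Hence the change of frame $e^{iF(t)}$
gives ${\cal U}[G]={\cal U}[H']$ with
\[
H'=e^{iF}Ge^{-iF}-\int_0^1e^{isF}(G-{\cal E}')e^{-isF}ds .
\]
By (\ref{lie}), $|H'|_{r-2\sigma}\le4\delta^2+C\Omega^2\delta^2/\sigma^2\le\delta^{3/2}$. \epf

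\subsection{Auxiliary Hamiltonian}
\label{sect:spec}

Theorem~\ref{sim} does not give the N00N state directly, because $|N\rangle\langle0|$ has rank $N$.
We therefore introduce
\[
D=\frac1N\left[S_+^2(1+\xi)+(1+\xi)S_-^2\right]+\pi\xi(1-\xi^2),\qquad\xi=n_l/N ,
\]
which satisfies $\|D\|_1\le CN$. It conserves the parity of $n$. The factor $1+\xi$ distinguishes the
two parities, and the diagonal term breaks the symmetry $E\to-E$ of the spectrum. Eigenvectors are
taken real, normalized and of definite parity. We call an eigenvalue $E$, and its eigenvector,
{\it central} if $|E|\le c_1N$, where $c_1$ is a small constant.

\begin{lemma}\label{spec}
(a) Central eigenvalues of equal parity are at least $c/\Lambda$ apart.

(b) Let $\phi$ be a central eigenvector, $K=1+|E|$ and $|n-N/2|\le N/4$. Then
$|\phi(n)|\le CN^{-1/2}$ and $\phi(n+4)=-\phi(n)+O(KN^{-3/2})$. If $n$ has the parity of $\phi$, then
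$\phi(n)^2+\phi(n+2)^2\ge c/(N\Lambda)$.

(c) There are three consecutive even eigenvalues $E_-<E_*<E_+$ of size $O(1/\Lambda)$ with the
following properties. The eigenvalue $E_*$ is simple and lies at a distance of at least
$c\Lambda^{-2}$ from the rest of the spectrum. Each of $E_+-E_*$ and $E_*-E_-$ differs by at least
$c\Lambda^{-4}$ from the difference of any other pair of central eigenvalues of equal parity.
\end{lemma}

\pf Fix the parity $p\in\{0,1\}$ and write $n=2j+p$ with $0\le j\le M$. The eigenvalue equation is
\[
b_ju_{j+1}+b_{j-1}u_{j-1}=e_ju_j,\qquad e_j=E-\pi\xi_j(1-\xi_j^2),\qquad b_{-1}=0 ,
\]
where $b_j=(1+n/N)\sqrt{(n+1)(n+2)(N-n)(N-n-1)}/N$. For $j\le7M/8$ we have
\beq
b_j=2\lambda\sqrt{(j+1)(j+2a)}\;h(j/N),
\label{hop}
\eeq
where $\lambda=1$, $a=1/4+p/2$, $h(0)=1+O(1/N)$, and $\ln h$ has bounded first and second
derivatives. Also $e_j=E+O((j+1)/N)$ and $e_{j+1}-e_j=O(1/N)$. If sites are counted from the right
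end, the same holds with $\lambda=2$ and $a'=1/4+p'/2$, where $p'\in\{0,1\}$ is the parity of $N-p$.
The following estimates apply at either end.

{\it Amplitudes.} Let $u$ solve the recurrence with $u_0=1$, for any real $|E|\le c_1N$. The vectors
$v_j=\sqrt{b_j}(u_j,u_{j+1})$ obey
\[
v_j={\sf T}_jv_{j-1},\qquad{\sf T}_j=\begin{pmatrix}0&r_j\\-1/r_j&s_j\end{pmatrix},\qquad
r_j=\sqrt{b_j/b_{j-1}},\qquad s_j=e_j/\sqrt{b_jb_{j-1}} .
\]
The matrix ${\sf T}_j$ preserves the form $x^2/r_j+r_jy^2-s_jxy$. This form equals
$(x^2+y^2)(1+O(K/j))$, and its coefficients change by $O(K/j^2)$ from $j$ to $j+1$. With
$j_1=\lceil CK\rceil$ we obtain
\beq
|v_j|^2=|v_{j'}|^2e^{O(K/j)}\qquad(j_1\le j\le j'\le7M/8).
\label{amp}
\eeq
For smaller $j$ we use a summation identity of the type found in Ref.~\cite{dn}. Multiplying the
recurrence by $b_iu_{i+1}-b_{i-1}u_{i-1}$ and summing gives
\[
\sum_{i\le j}(b_i^2-b_{i-1}^2)u_i^2
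=b_j|v_j|^2-e_jb_ju_ju_{j+1}+\sum_{i<j}(e_{i+1}-e_i)b_iu_iu_{i+1}.
\]
For $i\le j_1$ and small $c_1$ we have $b_i^2-b_{i-1}^2\ge c(i+1)$, so the last sum can be absorbed on
the left. Hence $\sum_{i\le j_1}(i+1)u_i^2\le CK|v_{j_1}|^2$. If $K$ is large, $|u_i|$ is
nondecreasing for $i\le cK$, because $|e_i|\ge b_i+b_{i-1}$ there. For all $K$ it follows that
$\sum_{i\le j_1}u_i^2\le C|v_{j_1}|^2$.

Let $\theta(E)$ be the polar angle of $v_{j_0}$, where $j_0=\lfloor M/2\rfloor$. The
Christoffel--Darboux formula and these estimates give
\[
\theta'(E)=|v_{j_0}|^{-2}\sum_{i\le j_0}u_i^2=\sum_{j=j_1}^{j_0}\frac1{2b_j}+O(1)
=\frac1{4\lambda}\ln\frac NK+O(1).
\]
Let $\Phi$ be the sum of $\theta$ and the corresponding angle of the solution from the right end,
taken on the same bond. The two solutions match, and $E$ is an eigenvalue, precisely when
$\Phi(E)\in\pi/2+\pi\mathbb Z$. We have
\beq
0<\Phi'(E)=\tfrac38\ln(N/K)+O(1),
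\label{dos}
\eeq
which proves (a). A normalized eigenvector has $|v_{j_0}|^2=1/\Phi'(E)\ge c/\Lambda$, while
(\ref{amp}) and the normalization give $|v_{j_0}|\le C$. Now (b) follows from (\ref{amp}) and the
recurrence.

{\it Phases.} Let $|E|\le E_1$, with a large constant $E_1$, and put $y=E/(4\lambda)$. For $h=1$ and
$e_j=E$ the solution is $u_j=P_j\sqrt{j!/(2a)_j}$, where the Meixner--Pollaczek polynomials $P_j$
are defined by $\sum P_jt^j=(1-it)^{-a+iy}(1+it)^{-a-iy}$. Darboux's method at $t=\pm i$ shows that
$v_j$ has the angle
\[
-\pi j/2+y\ln(2j)-\arg\Gamma(a+iy)+O(1/j).
\]
The true matrices ${\sf T}_j$ differ from those of this model by $O(1/N)$. Their partial products and
inverses are bounded, by the argument for (\ref{amp}). So the formula holds for the true solution at
$j=\sqrt N+O(1)$, with error $O(N^{-1/2})$. Beyond this site, $-{\sf T}_{j+1}{\sf T}_j$ is the
rotation by $e_j/b_j$, up to $O(j^{-2})$.

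We sum these angles from both ends. The sum can be replaced by an integral with
$b_j\simeq N\xi(1-\xi^2)$, again with error $O(N^{-1/2})$. Modulo $2\pi$ the result is
\begin{gather*}
\Phi(E)=\varphi(E)-\frac\pi4-\frac\pi2(M-1)+O(N^{-1/2}),\\
\varphi(E)=\frac{3\Lambda-\ln2}8E-\arg\Gamma(a+iE/4)-\arg\Gamma(a'+iE/8).
\end{gather*}
Here $-\pi/4$ comes from the diagonal term of $D$. Up to $O(N^{-1/2})$ the eigenvalues are therefore
the solutions of $\varphi(E)\in\pi(1/4+M/2+\mathbb Z)$.

{\it Gaps.} We use
\[
\frac d{dy}\arg\Gamma(a+iy)=\frac{\Gamma'}{\Gamma}(a)+\sum_{n\ge0}\frac{y^2}{(n+a)[(n+a)^2+y^2]},
\qquad\frac{\Gamma'}{\Gamma}(\tfrac34)-\frac{\Gamma'}{\Gamma}(\tfrac14)=\pi .
\]
Thus $\varphi$ is odd, and $\varphi'(E)=\gamma_p-\beta_pE^2+O(E^4)$ decreases with $|E|$. Here
$\gamma_p=3\Lambda/8+O(1)$, $c\le\beta_p\le C$ and $\gamma_0-\gamma_1\ge\pi/4-\pi/8$.

Label an even gap by the midpoint $\pi\nu$ of its two values of $\varphi$. Then $|\nu|$ takes each of
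the values $1/4,3/4,5/4,\dots$ once. Up to $O(N^{-1/2})$ the gap increases with $|\nu|$, and for
bounded $\nu$ it equals
\[
\pi/\gamma_0+\pi^3\beta_0(\nu^2+1/12)/\gamma_0^4+O(\Lambda^{-6}).
\]
All odd gaps exceed $\pi/\gamma_0+c\Lambda^{-2}$. For large $E_1$ so do all central gaps in the region
$|E|\ge E_1-1$, by (\ref{dos}). The gaps with $|\nu|=1/4$ and $3/4$ therefore have the separation
claimed in (c). They are adjacent, and their common level has
$|E_*|=\pi/(4\gamma_0)+O(\Lambda^{-4})$. Every odd level has $|E|\ge\pi/(4\gamma_1)-O(N^{-1/2})$.
Together with (a), this isolates $E_*$. \epf

Let $\phi_-,\phi_*,\phi_+$ be the three eigenvectors. From now on we subtract $E_*$ from $D$, so that
$D\phi_*=0$.

\subsection{Transitions}
\label{sect:trans}

Write $A^t=e^{itD}Ae^{-itD}$. We measure the spread of vectors and operators in the energy $D$ by
\[
\|\psi\|_{[\rho]}=\max_{|s|\le\rho}\|e^{sD}\psi\|,\qquad
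\|A\|_{[\rho]}=\max_{|s|\le\rho}\|e^{sD}Ae^{-sD}\| .
\]

\begin{lemma}\label{element}
Let $\phi,\phi'$ be eigenvectors whose eigenvalues have modulus at most $K-1$, where
$K\le N/\Lambda^4$. Put $\kappa=K\Lambda^2$. There is an operator $P=X_+^qe^{ikZ}$ with $0\le q\le3$
and $|k|\le\kappa$ such that $|\langle\phi'|P|\phi\rangle|\ge c/(K\Lambda^3)$. For a small constant
$t_0$, all $\rho\le t_0$ and all real $|t|\le t_0$, it satisfies
\beq
\|P\|_{[\rho]}\le Ce^{C\rho\kappa},\qquad\|P^t\|_\rho\le C\kappa^2e^{C\rho\kappa}.
\label{pbounds}
\eeq
\end{lemma}

\pf Let $m(n)=\phi'(n+q)\langle n+q|X_+^q|n\rangle\phi(n)$, and let $\bar m$ be its sum over four
consecutive sites next to $N/2$. Two values of $q$ are compatible with the parities. By
Lemma~\ref{spec}(b), the two resulting values of $\bar m$ are, up to signs and errors $O(K/N^2)$, the
scalar product and the determinant of two plane vectors of squared length at least $c/(N\Lambda)$.
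So one choice gives $|\bar m|\ge c/(N\Lambda)$. Moreover $\sum|m(n)|\le C$, and
$m(n+4)-m(n)=O(K/N^2)$ for $|n-N/2|\le N/5$.

Fix a Schwartz function $w$ with integral one and Fourier support in $[-1,1]$. Comparing $m$ with its
4-periodic continuation from the middle, and using Poisson summation, we get
\[
\langle\phi'|X_+^qw(\kappa Z)|\phi\rangle=N\bar m/(8\kappa)+O(K/\kappa^2).
\]
The modulus is at least $c/(K\Lambda^3)$. Fourier expansion of $w$ gives the required $k$.

By (\ref{lie}) with $\rho'=1$, $\rho=1/2$ and $\sigma=1/4$, we have $\|P^t\|_{1/4}\le Ce^\kappa$ for
complex $|t|\le t_0$. Since $\|P^t\|\le C$ for real $t$, the three-lines theorem gives the first bound
in (\ref{pbounds}). Lemma~\ref{radial}(a) implies $f_\ell(k)\le e^{k/4-c\ell}$. Hence
$\|\Pi_\ell P^t\|_\HS\le C\min(1,e^{\kappa-c\ell})$ for real $|t|\le t_0$, and (\ref{ranks}) gives the
second bound. \epf

\begin{lemma}\label{linear}
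There are a time $T_0\le C\Lambda$ and a linear map from vectors $\eta$ to continuous operator
functions $Y_\eta(t)$ on $[0,T_0]$ such that $\int Y_\eta(t)^t\phi_*\,dt=\eta$. For all
$\rho\le\Lambda^{-3}$ and $\sigma=\rho/\Lambda^2$,
\[
\int\left(\|Y_\eta\|_{[\rho-\sigma]}+\|Y_\eta\|_{\rho/\Lambda^5}\right)dt\le\rho^{-C}\|\eta\|_{[\rho]}.
\]
\end{lemma}

\pf It suffices to construct $Y_\phi$ for each eigenvector $\phi$, with eigenvalue $E$ and $K=1+|E|$,
such that for all $r\le\Lambda^{-3}$
\beq
\int\|Y_\phi\|_{[r]}dt\le(K\Lambda)^Ce^{(r+r^2)K},\qquad
\int\|Y_\phi\|_r\,dt\le(K\Lambda)^Ce^{Cr\Lambda^4K}.
\label{ybounds}
\eeq
Indeed, $|\langle\phi|\eta\rangle|\le e^{-\rho|E|}\|\eta\|_{[\rho]}$ and $\rho^2\le\sigma/2$. By
Lemma~\ref{spec}(a) at most $CK\Lambda$ eigenvalues have modulus below $K$. Summing over the
eigenvectors then gives the lemma.

If $K>N/\Lambda^4$, take $Y_\phi(t)=T_0^{-1}e^{-iEt}|\phi\rangle\langle\phi_*|$ and use
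(\ref{ranks}). Otherwise take $P$ from Lemma~\ref{element} for the transition $\phi_*\to\phi$, and
filter its frequencies:
\[
P_1=\int_{-t_0}^{t_0}e^{-Kt^2-iEt}P^t\,dt .
\]
Then $|\langle\phi|P_1|\phi_*\rangle|\ge(K\Lambda)^{-C}$, and $\|P_1\|_r$ is bounded by
(\ref{pbounds}). Conjugation by $e^{sD}$ replaces $P^t$ by $P^{t-is}$. For real $|s|\le r$ we move the
contour to ${\rm Im}\,t=s$. The horizontal part contributes at most $Ce^{(r+r^2)K}$. The vertical
parts carry the additional factor $e^{-Kt_0^2+CrK\Lambda^2}\le1$. Thus
$\|P_1\|_{[r]}\le Ce^{(r+r^2)K}$.

Let $Q$ project on the noncentral eigenvectors. The first bound of (\ref{pbounds}) with $\rho=t_0$
gives $\|QP_1\phi_*\|\le e^{-cN}$. So $P_2=P_1-QP_1|\phi_*\rangle\langle\phi_*|$ satisfies the same
estimates as $P_1$. The vector $P_2\phi_*$ contains only central eigenvectors with the parity of
$\phi$. Denote their eigenvalues by $E_m$.

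Ingham's inequality \cite{ingham} states that
$\int_0^{T_0}|\sum c_me^{iE_mt}|^2dt\ge cT_0\sum|c_m|^2$ if the $E_m$ are at least $4\pi/T_0$ apart.
By Lemma~\ref{spec}(a) it applies with $T_0=C\Lambda$. By duality there is an exponential sum $g$ with
$\int|g|\,dt\le C$ such that $\int g(t)e^{iE_mt}dt$ is one for $E_m=E$ and zero otherwise. Then
$Y_\phi(t)=g(t)P_2/\langle\phi|P_2|\phi_*\rangle$ has the required properties. \epf

\subsection{Steering into an eigenstate}
\label{sect:steer}

For a Hermitian $A(t)$ on $[0,T]$ let $V[A]=e^{iTD}{\cal U}[D+A]$, which is the propagator of
$A(t)^t$. For $\rho\ge1/N$, Theorem~\ref{sim} gives
\beq
\tau(V[A])\le\Big(1+T+N^{-1}\int\|A\|_\rho\,dt\Big)(\Lambda/\rho)^C .
\label{cost}
\eeq
The Schwarz lemma gives $\|e^{sD}Ae^{-sD}-A\|\le2|s|\,\|A\|_{[\rho]}/\rho$ for $|s|\le\rho$.
Consequently
\beq
\|{\cal U}[A]\|_{[r]}\le\exp\Big(\frac{2r}\rho\int\|A\|_{[\rho]}dt\Big)\qquad(r\le\rho).
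\label{growth}
\eeq
We first treat states close to $\phi_*$.

\begin{lemma}\label{local}
There is a constant $C_3$ with the following property. If $N^{-1/2}\le\rho\le\Lambda^{-3}$ and $\psi$
is a unit vector with $\|\psi-\phi_*\|_{[\rho]}\le\rho^{C_3}$, then $V\psi=\phi_*$ for a unitary $V$
with $\tau(V)\le\rho^{-C}$.
\end{lemma}

\pf Write $\psi=\alpha\phi_*+\eta$ with $\eta\perp\phi_*$, and put $\delta=\|\eta\|_{[\rho]}$ and
$\sigma=\rho/\Lambda^2$. By Lemma~\ref{spec}(c), the vector $\zeta=-i\alpha^{-1}D^{-1}\eta$ has
$\|\zeta\|_{[\rho]}\le C\Lambda^2\delta$. Take
\[
A(t)=DY_\zeta(t)+Y_\zeta(t)^\dagger D .
\]
Since $D\phi_*=0$, the first-order Dyson term of $V[A]$ maps $\alpha\phi_*$ to
$-i\alpha D\zeta=-\eta$. This cancels $\eta$.

In the term of order $n$ we use Cauchy's estimate $\|D\chi\|_{[r-s]}\le\|\chi\|_{[r]}/s$ with
$s=\sigma/n$. By Lemma~\ref{linear}, this term has norm at most $(\rho^{-C}\delta)^n$ as a map from
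$\|\cdot\|_{[\rho-\sigma]}$ to $\|\cdot\|_{[\rho-2\sigma]}$. For large $C_3$ we get
\[
\|V[A]\psi-\alpha\phi_*\|_{[\rho-2\sigma]}\le\rho^{-C}\delta^2\le\delta^{3/2}.
\]
The step costs at most $\rho^{-C}$, by (\ref{cost}) at the radius $\rho/\Lambda^5$. After at most
$5\Lambda$ steps the radius still exceeds $\rho/2$, and $\delta\le e^{-N^2}$. What remains is a phase
and a unitary in one plane with angle $O(e^{-N^2})$. Lemma~\ref{small} applies to it. \epf

It remains to enter this neighborhood. The important point is that the radius $\rho_2$ below does not
depend on the accuracy.

\begin{lemma}\label{global}
Let $\rho_0=\Lambda^{-3}$. There is a radius $\rho_2=\Lambda^{-C}\le\rho_0$ with the following
property. For every unit vector with $\|\psi\|_{[\rho_0]}\le2$ and every integer $1\le T\le N$, there
is a unitary $V$ with $\tau(V)\le\Lambda^CT^2$ and
$\|V\psi-\phi_*\|_{[\rho_2]}\le\Lambda^CT^{-1/2}$.
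\end{lemma}

\pf {\it Resonant pulses.} Let $\Theta$ act as an element of $SU(3)$ on the span of
$\phi_-,\phi_*,\phi_+$, and as the identity on its complement. Put $\rho_1=\Lambda^{-7}$. We construct
a unitary $\Theta'$ such that, for all vectors $\chi$,
\beq
\tau(\Theta')\le\Lambda^CT,\qquad\|\Theta'\|_{[\rho_1]}\le2,\qquad
\|(\Theta'-\Theta)\chi\|\le\Lambda^CT^{-1}\|\chi\|_{[\rho_1]}.
\label{su3}
\eeq
Since $\|\Theta\|_{[\rho_0]}\le C$, the last bound then also holds for
$\Theta'^\dagger-\Theta^\dagger=\Theta'^\dagger(\Theta-\Theta')\Theta^\dagger$.

By the Givens and Euler decompositions, $\Theta$ is a product of nine factors $e^{-iG}$. Here
$G=g|\phi'\rangle\langle\phi|+{\rm h.c.}$ with $|g|\le2\pi$, and $(\phi,\phi')$ is $(\phi_-,\phi_*)$
or $(\phi_*,\phi_+)$. Let $\omega$ be the gap of this pair, and take $P$ from Lemma~\ref{element} with
$K=2$. This $P$ conserves parity. We replace $e^{-iG}$ by $V[A]$, where
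\[
A(t)=\frac{ge^{-i\omega t}P}{T\langle\phi'|P|\phi\rangle}+{\rm h.c.},\qquad0\le t\le T .
\]
Both $\int\|A\|_{\rho_0}dt$ and $\int\|A\|_{[\rho_0]}dt$ are at most $C\Lambda^3$. So (\ref{cost}) and
(\ref{growth}) give the first two bounds in (\ref{su3}).

For the third, put $F(t)=\int_0^t(A(s)^s-G/T)ds$. By Lemma~\ref{spec}(c), the central block of the
integrand contains only frequencies $x$ with $|x|\ge c\Lambda^{-4}$. On this set $1/x$ agrees with the
Fourier transform of a function of $L^1$ norm $C\Lambda^4$. The central block of $F$ therefore has
norm at most $C\Lambda^7/T$. The other blocks contribute at most
$C\Lambda^3e^{-c\rho_1N}\|\chi\|_{[\rho_1]}$ to $\|F\chi\|$. Thus
$\|F(t)\chi\|\le\Lambda^CT^{-1}\|\chi\|_{[\rho_1]}$. Duhamel's formula and one integration by parts
give, with $\chi_t=e^{-iGt/T}\chi$,
\[
\|(V[A]-e^{-iG})\chi\|\le\Big(1+\int\|A\|dt\Big)\max_t\|F(t)\chi_t\|+\max_t\|F(t)G\chi_t\| .
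\]
Telescoping over the nine factors proves (\ref{su3}).

{\it Rotation towards $\phi_*$.} Let $\eta$ be the component of $\psi$ orthogonal to the three
eigenvectors, and write $\|\eta\|=\sin\alpha$ with $0\le\alpha\le\pi/2$. Choose $\Theta$ with
$\Theta\psi=\cos\alpha\,\phi_*+\eta$. Put $\zeta=-i\alpha\eta/\sin\alpha$, or $\zeta=0$ if $\eta=0$,
and $H_\zeta=|\zeta\rangle\langle\phi_*|+{\rm h.c.}$ Then $e^{-iH_\zeta}\Theta\psi=\phi_*$. The vector
$\zeta$ and all the vectors $e^{-isH_\zeta}\Theta\psi$ with $0\le s\le1$ have
$\|\cdot\|_{[\rho_0]}\le C$.

For $j=0,\dots,6$ let
\[
\Theta_j=\exp\Big[\frac{2\pi ij}7\big(2|\phi_*\rangle\langle\phi_*|-|\phi_+\rangle\langle\phi_+|
-|\phi_-\rangle\langle\phi_-|\big)\Big].
\]
The operator $\bar Y=\int Y_\zeta(t)^tdt$ satisfies $\bar Y\phi_*=\zeta$ and
$\|\bar Y\|_{[\rho_1]}\le\Lambda^C$. The following average retains only its matrix elements from
$\phi_*$ to the complement of the three eigenvectors, so
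\[
\frac17\sum_je^{4\pi ij/7}\Theta_j\bar Y\Theta_j^\dagger=|\zeta\rangle\langle\phi_*| .
\]
Define
\[
A_j=\frac{e^{4\pi ij/7}Y_\zeta+{\rm h.c.}}{7T},\qquad
{\cal B}=\prod_{j=0}^6\Theta_j'V[A_j]\Theta_j'^\dagger,\qquad V={\cal B}^T\Theta' ,
\]
where ${\cal B}^T$ is the $T$th power. By (\ref{cost}), (\ref{su3}) and Lemma~\ref{linear},
$\tau(V)\le\Lambda^CT^2$. Expanding each $V[A_j]$ to first order and using (\ref{su3}), we find
\[
\|({\cal B}-e^{-iH_\zeta/T})\chi\|\le\Lambda^CT^{-2}\|\chi\|_{[\rho_1]}.
\]
Telescoping along the ideal trajectory gives $\|V\psi-\phi_*\|\le\Lambda^C/T$.

Finally, ${\cal B}^T$ is the propagator of a Hamiltonian made of the pieces
$\Theta_j'A_j(t)^t\Theta_j'^\dagger$. The time integral of its $\|\cdot\|_{[\rho_1]}$ norm is at most
$\Lambda^C$, independently of $T$. By (\ref{growth}), $\|V\psi\|_{[2\rho_2]}\le C$ for some
$\rho_2=\Lambda^{-C}$. The inequality $\|\chi\|_{[\rho_2]}^2\le\|\chi\|\,\|\chi\|_{[2\rho_2]}$,
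applied to $\chi=V\psi-\phi_*$, completes the proof. \epf

\subsection{Creation and storage of the N00N state}
\label{sect:noon}

We now prove Theorem~\ref{main}. Choose $T$ in Lemma~\ref{global} as a sufficiently large fixed power
of $\Lambda$, rounded up. Then Lemma~\ref{local} applies at the radius $\rho_2$. Hence every unit
vector with $\|\psi\|_{[\rho_0]}\le2$ is mapped exactly to $\phi_*$ at a cost of at most $\Lambda^C$.
Since $\tau(V^{-1})=\tau(V)$, any two such vectors are connected at a cost of at most $2\Lambda^C$.

The operator $D$ maps the span of the states with $\min(n,N-n)\le w$ into the corresponding span for
$w+2$, with norm at most $C(w+1)$. For the first class of states in Theorem~\ref{main} this gives
\beq
\|D^m\psi\|\le(C\Lambda)^mm!\qquad(m\ge0),
\label{moments}
\eeq
and therefore $\|\psi\|_{[\rho_0]}\le2$. This class contains $|0,N\rangle$ and all N00N states.

For the second class we first rotate the quantization axis, at no cost, so that $S_z$ becomes
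$S_u=(S_x+S_y)/\sqrt2$. With $S_v=(S_x-S_y)/\sqrt2$ we have $S_+^2+S_-^2=2(S_uS_v+S_vS_u)$. Hence
$D=B_1S_u+B_0$ with $\|B_0\|,\|B_1\|\le C$. As a cubic polynomial, $D$ changes $S_u$ by at most three.
So (\ref{moments}) holds again. In both cases Lemma~\ref{phys} converts the cost into an exact
protocol of duration at most $\Lambda^{C_0}/(NU)$. \epf

At the time $t_e$ one sets $J=\Delta=0$. The N00N state is an eigenstate of the remaining Hamiltonian
and is therefore stored. In the interferometer of Ref.~\cite{ziegler}, where the wells are given
different interactions $U_l$ and $U_r$, the signal oscillates with the frequency $(U_l-U_r)N^2/2$ and
the amplitude $2|c_0c_N|$. This amplitude is now exactly one.

\section{Conclusion}

A Josephson tunneling junction with a fixed interaction can turn the Fock state $|0,N\rangle$ into a
perfect N00N state in a time $(\ln N)^{C_0}/(NU)$. A sequence of quenches thus replaces the $N^{-1/2}$
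decay found for a single quench by $P_e=1$. Compared with the standard exact protocol, the time is
shorter by a factor of order $N/(\ln N)^{C_0}$. No measurements, auxiliary modes or individual
addressing are needed. The same bound holds for the twin Fock state and for the W state
$|1,N-1\rangle$. Theorem~\ref{sim} also shows that collective interactions of any fixed order, with
mean-field scaling, can be generated from the pair interaction without error.

The result is asymptotic and concerns the ideal two-mode model with a known particle number. The
exponent $C_0$ produced by the proof is large, so the protocol is slower than the approximate one of
Ref.~\cite{shou} by a power of $\ln N$. The number of quenches and the values of $J$ and $\Delta$ are
finite, but we have not bounded them. It remains open whether the exact state can be reached in a
time $O(\ln N/NU)$, and whether our bound survives the restriction $J,|\Delta|=O(NU)$.

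\end{document}
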